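\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cone}{cone}
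\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{The deformation cone of the nested Braid fan by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized nested permutohedra are the polytopes whose normal fans coarsen the nested Braid fan. Castillo and Liu showed that they correspond to the functions on ordered set partitions that are submodular on every interval and satisfy one further inequality for each edge of the permutohedron. We give a short direct proof, which combines Edmonds' greedy argument with the exchange of two adjacent letters of a permutation. It needs no wall-crossing criterion, no polytope realizing the fan, and no elimination of redundant inequalities.

We also recover the normal fan and the inequality description of usual nested permutohedra, and extend the argument to the barycentric subdivision of the normal fan of any simple polytope.
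\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$ and write $[n]=\{1,\dots,n\}$. We equip $\RR^{d+1}$ with the dot product $\ip{\cdot}{\cdot}$ and the standard basis $\ee_1,\dots,\ee_{d+1}$, and put $\ee_S=\sum_{i\in S}\ee_i$ and $\one=\ee_{[d+1]}$. A \emph{polytope} is the convex hull of a nonempty finite set. Its \emph{normal cone} at a vertex $v$ consists of the vectors $\ww$ for which $\ip{\ww}{\cdot}$ is maximized at $v$. A polytope $P$ is a \emph{deformation} of a complete fan $\Sigma$ if its normal fan coarsens $\Sigma$, that is, if each maximal cone of $\Sigma$ lies in the normal cone of $P$ at some vertex.

Such a polytope is recorded by its maxima in the directions of the rays of $\Sigma$. These vectors of maxima form the \emph{deformation cone} $\Def(\Sigma)$, whose study goes back to McMullen \cite{McM}. We are concerned with inequality descriptions of this cone for two fans.

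\subsection*{Submodularity Theorem}
We write a permutation of $[d+1]$ as a word $\pi=\pi_1|\pi_2|\cdots|\pi_{d+1}$ and number its bars $1,\dots,d$ from left to right. The \emph{gaps} of $\ww\in\RR^{d+1}$ along $\pi$ are
\[ g_j=w_{\pi_{j+1}}-w_{\pi_j},\qquad j\in[d].\]
The \emph{Braid fan} $\Br_d$ has the maximal cones $\sigma(\pi)=\{\ww: g_1,\dots,g_d\ge0\}$. Its deformations are the \emph{generalized permutohedra} \cite{Post,PRW}. A function $\bb$ on a Boolean algebra is \emph{submodular} if
\begin{equation}\label{eq:sub}
b_{S\vee T}+b_{S\wedge T}\le b_S+b_T
\end{equation}
for all $S,T$. When $S$ and $T$ both cover $S\wedge T$, we call \eqref{eq:sub} a \emph{diamond inequality}.

\begin{theorem}[Submodularity Theorem]\label{thm:sub}
The map
\[\bb\mapsto\{\xx: \ip{\one}{\xx}=b_{[d+1]},\ \ip{\ee_S}{\xx}\le b_S\text{ for all }S\subseteq[d+1]\}\]
is a bijection from submodular functions on $2^{[d+1]}$ with $b_\emptyset=0$ to generalized permutohedra in $\RR^{d+1}$.
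\end{theorem}

This is essentially due to Edmonds \cite{Edm}; see \cite{Lov,Sha} for other classical forms and \cite{CL,Reh} for proofs in the present language. We include the greedy proof, for which we claim no novelty, because we build on it.

\subsection*{The nested Braid fan}
The \emph{nested Braid fan} $\Br_d^2$ of Castillo and Liu \cite{CL} also keeps track of the relative sizes of the gaps. It has a maximal cone
\[\sigma(\pi,\tau)=\{\ww: 0\le g_{\tau_1}\le g_{\tau_2}\le\cdots\le g_{\tau_d}\}\]
for each permutation $\pi$ and each ordering $\tau=(\tau_1,\dots,\tau_d)$ of its bars. Its deformations are the \emph{generalized nested permutohedra}. The fan also occurs in work of Gaiffi \cite{Gai}. It was used to realize the permuto-associahedron in \cite{CL2}, and Backman and Castillo \cite{BC} recently gave a basis of indecomposable polytopes for its deformation cone.

Let $\OO_{d+1}$ be the set of ordered partitions $T=B_1|\cdots|B_k$ of $[d+1]$ into nonempty blocks, and put
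\[\ba_T=\ee_{B_1}+2\ee_{B_2}+\cdots+k\,\ee_{B_k}.\]
We write $S\le T$ if $T$ is obtained from $S$ by deleting bars. The permutations are the elements of rank $0$, the one-block partition $\hat1$ is the maximum, and each interval $[\pi,\hat1]$ is the Boolean algebra of sets of deleted bars.

An element $T$ of rank $1$ has exactly one block of size two, so it covers two permutations $\pi$ and $\pi'$. Let $T^*$ be obtained from $T$ by deleting all bars not adjacent to that block. Let $\epsilon=0$ if that block comes first, and $\epsilon=1$ otherwise. The \emph{exchange inequality} of $T$, called the essential ``ren'' inequality in \cite{CL}, is
\begin{equation}\label{eq:ex}
2b_T+b_{T^*}\le b_\pi+b_{\pi'}+\epsilon\, b_{\hat1}.
\end{equation}
Our purpose is to give a simpler proof of the main theorem of \cite{CL}.

\begin{theorem}[{Castillo--Liu \cite[Theorems 4.29 and 4.30]{CL}}]\label{thm:main}
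For $\bb\in\RR^{\OO_{d+1}}$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\bb\in\Def(\Br_d^2)$.
\item[(b)] $\bb$ is submodular on every interval $[\pi,\hat1]$, and satisfies all exchange inequalities.
\item[(c)] $\bb$ satisfies the diamond inequalities on every interval $[\pi,\hat1]$, and all exchange inequalities.
\end{enumerate}
Sending $\bb$ to
\[P_\bb=\{\xx:\ip{\one}{\xx}=b_{\hat1},\ \ip{\ba_T}{\xx}\le b_T\text{ for all }T\in\OO_{d+1}\}\]
is a bijection from these vectors to the generalized nested permutohedra in $\RR^{d+1}$. Moreover, if each inequality defining $P_\bb$ is attained at some point of $P_\bb$, then $P_\bb$ is a generalized nested permutohedron if and only if \textup{(b)} holds.
\end{theorem}

The only earlier proof that we know is the one in \cite{CL}, which has four stages. It establishes a criterion with one inequality for each wall of a projective simplicial fan. It constructs a polytope with normal fan $\Br_d^2$, so that the criterion applies. It then classifies the walls and finds the linear relation across each of them. The resulting list is longer than (c), so the last stage removes the surplus by telescoping sums of diamond inequalities, in three cases. The first two stages can be replaced by the wall-crossing criterion for convexity of piecewise linear functions (see \cite[\S6.1]{CLS} and \cite[\S2]{ACEP}), which is the standard tool for such problems \cite{ACEP,PPP}. The other two stages remain.

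We instead check directly that every candidate vertex satisfies every inequality $\ip{\ba_U}{\xx}\le b_U$. A candidate vertex belongs to a maximal chain of $\OO_{d+1}$, starting at some $\pi$. If $\pi\le U$, the check is Edmonds'. Otherwise $\ba_U$ has a negative gap along $\pi$. The key observation is that the greedy algorithm on $[\pi,\hat1]$ still applies to $\ba_U$, and that it deletes a bar of negative gap first. Inequality \eqref{eq:ex} then allows us to swap the two letters next to that bar, which brings $\pi$ closer to $U$.

From \cite{CL} we take the encoding of cones by chains and the observation that the inequalities are balanced; both are reproved in a few lines. Improving a linear functional by successive exchanges is the idea of the simplex method, and is also used in \cite[Proposition 2.17]{CL}. Changing first $\tau$ and then $\pi$ has a precedent in the treatment of usual nested permutohedra in \cite[Proposition 4.6]{CL}.

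\subsection*{Organization of the paper}
In \S\ref{sec:def} we express deformation cones in terms of slacks, and in \S\ref{sec:braid} we recall Edmonds' argument. Theorem \ref{thm:main} is proved in \S\ref{sec:nested}, using only Lemmas \ref{lem:dict}, \ref{lem:greedy}, \ref{lem:sort} and \ref{lem:bal}. The rest of \S\ref{sec:nested} and \S\ref{sec:bary} contain consequences and an extension, and \S\ref{sec:q} lists two questions.

\section{Deformation cones and slacks}\label{sec:def}

This section records the standard correspondence between deformations and their vectors of maxima. We need only the following features of a complete fan that is simplicial modulo $\RR\one$.

\begin{setup}\label{setup}
Let $(\ba_T)_{T\in I}$ be a finite family in $\RR^{d+1}$, with a distinguished index $\hat1$ such that $\ba_{\hat1}=\one$. Suppose $I$ is the union of certain subsets $C$, called \emph{maximal chains}, each of which contains $\hat1$ and indexes a basis of $\RR^{d+1}$. Suppose the cones
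\[\sigma(C)=\RR\one+\cone(\ba_T:T\in C)\]
cover $\RR^{d+1}$, and let $\Sigma$ consist of these cones and their faces.
\end{setup}

\begin{definition}
For $\bb\in\RR^I$, let
\[P_\bb=\{\xx:\ip{\one}{\xx}=b_{\hat1},\ \ip{\ba_T}{\xx}\le b_T\text{ for all }T\in I\}.\]
For a maximal chain $C$, let $v_C$ be the unique point with $\ip{\ba_T}{v_C}=b_T$ for all $T\in C$. The \emph{slack} of $C$ is the function
\[s_C(T)=b_T-\ip{\ba_T}{v_C},\qquad T\in I,\]
which vanishes on $C$. The \emph{deformation cone} $\Def(\Sigma)$ is the set of $\bb$ for which every $s_C$ is nonnegative.
\end{definition}

\begin{remark}
Nonnegativity of $s_C$ says that $v_C$ lies in $P_\bb$, and hence is a vertex of it. This is the condition in \cite[Definition 2.2]{CL}. That paper reserves the name deformation cone for the slice $b_{\hat1}=0$; we treat all values of $b_{\hat1}$ together.
\end{remark}

\begin{lemma}\label{lem:dict}
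The map $\bb\mapsto P_\bb$ is a bijection from $\Def(\Sigma)$ to the deformations of $\Sigma$, with inverse given by $b_T=\max_{\xx\in P}\ip{\ba_T}{\xx}$. In particular, if each inequality defining $P_\bb$ is attained on $P_\bb$, then $P_\bb$ is a deformation if and only if $\bb\in\Def(\Sigma)$.
\end{lemma}

\begin{proof}
For any $\bb$ we have
\begin{equation}\label{eq:weak}
\ip{\ww}{\xx}\le\ip{\ww}{v_C}\qquad\text{for all }\xx\in P_\bb,\ \ww\in\sigma(C),
\end{equation}
since this holds for $\ww=-\one$ and for $\ww=\ba_T$ with $T\in C$. As the cones cover $\RR^{d+1}$, the set $P_\bb$ is bounded. If $\bb\in\Def(\Sigma)$, then $v_C$ is a vertex of $P_\bb$, and its normal cone contains $\sigma(C)$ by \eqref{eq:weak}. So $P_\bb$ is a deformation whose maxima are the $b_T$.

Conversely, let $P$ be a deformation with vector of maxima $\bb$. The functionals $\pm\one$ are maximized at a common vertex, so they are constant on $P$, and $P\subseteq P_\bb$. The vertex of $P$ whose normal cone contains $\sigma(C)$ solves the equations defining $v_C$. Thus $v_C\in P$, and $\bb\in\Def(\Sigma)$. By \eqref{eq:weak}, no linear functional has a larger maximum on $P_\bb$ than on $P$. Hence $P=P_\bb$.
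\end{proof}

\section{Generalized permutohedra and the Braid fan}\label{sec:braid}

The following lemma is the feasibility half of the greedy algorithm \cite{Edm}.

\begin{lemma}\label{lem:greedy}
If a function $f$ on a finite Boolean algebra satisfies the diamond inequalities and vanishes on a maximal chain, then $f\ge0$.
\end{lemma}

\begin{proof}
Label the atoms so that the chain is $\emptyset\subset[1]\subset[2]\subset\cdots$. The diamond inequalities say that $f(J\cup\{k\})-f(J)$, for $k\notin J$, does not increase when an element other than $k$ is added to $J$. So if $S\ne\emptyset$ has largest element $k$, then
\[f(S)-f(S\setminus\{k\})\ge f([k])-f([k-1])=0.\]
The claim follows by induction on $|S|$.
\end{proof}

Given a permutation $\pi$, put $\uu_j=\ee_{\{\pi_{j+1},\dots,\pi_{d+1}\}}$ for $j\in[d]$. Every vector is recovered from its gaps by
\begin{equation}\label{eq:gaps}
\ww=w_{\pi_1}\one+\sum_{j=1}^d g_j\uu_j.
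\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
By \eqref{eq:gaps}, the fan $\Br_d$ fits Setup \ref{setup}, with $I$ the poset of nonempty subsets of $[d+1]$ and $\ba_S=\ee_S$. Put $b_\emptyset=s_C(\emptyset)=0$. Since $\ee_{S\cup T}+\ee_{S\cap T}=\ee_S+\ee_T$, an inequality \eqref{eq:sub} holds for $\bb$ if and only if it holds for $s_C$. If $\bb$ is submodular, Lemma \ref{lem:greedy} therefore gives $s_C\ge0$ for every $C$. Conversely, suppose all slacks are nonnegative. Given $S$ and $T$, choose $C$ so that $C\cup\{\emptyset\}$ contains $S\cap T$ and $S\cup T$. Then \eqref{eq:sub} holds for $s_C$, as its left side is zero. Now apply Lemma \ref{lem:dict}.
\end{proof}

\section{The nested Braid fan and nested permutohedra}\label{sec:nested}

We first identify the rays of $\Br_d^2$, then prove Theorem \ref{thm:main}, and finally apply it to usual nested permutohedra.

\subsection*{Combinatorics of $\Br_d^2$}
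A maximal chain of $\OO_{d+1}$ starts at a permutation $\pi$ and deletes its bars in some order $\tau$. We denote it by $\ch(\pi,\tau)$. Deleting bar $j$ from an element $T\ge\pi$ lowers by one the block numbers of $\pi_{j+1},\dots,\pi_{d+1}$ and of no other letters. In other words,
\begin{equation}\label{eq:bar}
\text{deleting bar $j$ subtracts $\uu_j$ from $\ba_T$.}
\end{equation}

\begin{lemma}\label{lem:sort}
Let $\ch(\pi,\tau)$ be the chain $\pi=T_0<T_1<\cdots<T_d=\hat1$. For every $\ww\in\RR^{d+1}$, with gaps $g_j$ along $\pi$,
\begin{equation}\label{eq:abel}
\ww=g_{\tau_1}\ba_\pi+\sum_{r=1}^{d-1}(g_{\tau_{r+1}}-g_{\tau_r})\,\ba_{T_r}+(w_{\pi_1}-g_{\tau_d})\,\ba_{\hat1}.
\end{equation}
Consequently $\sigma(\ch(\pi,\tau))=\sigma(\pi,\tau)$, and $\Br_d^2$ fits Setup \ref{setup} with $I=\OO_{d+1}$.
\end{lemma}

\begin{proof}
Substituting $\uu_{\tau_r}=\ba_{T_{r-1}}-\ba_{T_r}$ in \eqref{eq:gaps} gives \eqref{eq:abel}. So the $d+1$ vectors $\ba_{T_r}$ span $\RR^{d+1}$ and form a basis. The first $d$ coefficients in \eqref{eq:abel} are nonnegative exactly when $\ww\in\sigma(\pi,\tau)$. Every $\ww$ lies in such a cone: sort its coordinates, and then sort its gaps.
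\end{proof}

\begin{lemma}\label{lem:bal}
Let $C$ be any maximal chain. Each inequality in Theorem \ref{thm:main}\textup{(b)} holds for $\bb$ if and only if it holds for $s_C$.
\end{lemma}

\begin{proof}
It suffices to see that the inequalities are \emph{balanced}, meaning that they become equalities of vectors when every $b_T$ is replaced by $\ba_T$. For \eqref{eq:sub} this follows from \eqref{eq:bar}. For \eqref{eq:ex}, both $\ba_\pi+\ba_{\pi'}-2\ba_T$ and $\ba_{T^*}-\epsilon\one$ have coordinate $0$ on the letters before the two-element block, $1$ on that block, and $2$ on the letters after it.
\end{proof}

\subsection*{Deformation cone of $\Br_d^2$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:dict}, only the equivalence of (a), (b) and (c) needs proof. Clearly (b) implies (c).

\smallskip\noindent\underline{(a) $\Rightarrow$ (b).}
The two partitions on the left side of \eqref{eq:sub} or \eqref{eq:ex} are comparable. Take a maximal chain $C$ through them. For $s_C$, the left side is zero and the right side is nonnegative. Apply Lemma \ref{lem:bal}.

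\smallskip\noindent\underline{(c) $\Rightarrow$ (a).}
By Lemma \ref{lem:bal}, every slack satisfies the inequalities in (c). So Lemma \ref{lem:greedy} gives
\begin{equation}\label{eq:local}
s_C\ge0\text{ on }[\pi,\hat1]\qquad\text{whenever $C$ starts at $\pi$.}
\end{equation}
Suppose some slack is negative at $U\in\OO_{d+1}$, and put $\ww=\ba_U$. Among the maximal chains $C$ with $\ip{\ww}{v_C}>b_U$, choose one whose starting permutation $\pi$ maximizes $\ip{\ww}{\ba_\pi}$. If all gaps of $\ww$ along $\pi$ were nonnegative, then $\pi$ would list the blocks of $U$ in order. This would mean $\pi\le U$, contrary to \eqref{eq:local}. Hence the smallest gap $g_i$ is negative.

\smallskip\noindent\emph{Sort the bars.}
Let $D$ be a maximal chain that starts at $\pi$ and deletes the bars in weakly increasing order of their gaps, beginning with bar $i$. Expand $\ww=\sum_{S\in D}\lambda_S\ba_S$. By \eqref{eq:abel}, we have $\lambda_S\ge0$ except possibly for $S=\pi$ and $S=\hat1$, where $s_C$ vanishes. Thus \eqref{eq:local} gives
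\begin{equation}\label{eq:step1}
\ip{\ww}{v_D-v_C}=\sum_{S\in D}\lambda_S\,s_C(S)\ge0.
\end{equation}

\smallskip\noindent\emph{Swap two letters.}
The element $T$ of rank $1$ in $D$ has the block $\{\pi_i,\pi_{i+1}\}$. Let $\pi'$ be the other permutation below $T$, and let $D'$ be $D$ with $\pi$ replaced by $\pi'$. Since $s_D$ vanishes at $\pi$, $T$ and $\hat1$, inequality \eqref{eq:ex} for $s_D$, followed by \eqref{eq:local}, gives
\[t:=s_D(\pi')\ge s_D(T^*)\ge0.\]
Put $\delta=\ba_{\pi'}-\ba_\pi=\ee_{\pi_i}-\ee_{\pi_{i+1}}$. Then $\ip{\ba_{\pi'}}{\delta}=1$, and $\ip{\ba_S}{\delta}=0$ for all $S\ge T$. So $v_D+t\delta$ solves the equations defining $v_{D'}$, that is,
\begin{equation}\label{eq:step2}
v_{D'}=v_D+t\delta.
\end{equation}
As $\ip{\ww}{\delta}=-g_i>0$, we conclude from \eqref{eq:step1} and \eqref{eq:step2} that
\[\ip{\ww}{v_{D'}}\ge\ip{\ww}{v_D}\ge\ip{\ww}{v_C}>b_U\qquad\text{and}\qquad\ip{\ww}{\ba_{\pi'}}>\ip{\ww}{\ba_\pi}.\]
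This contradicts the choice of $C$.
\end{proof}

\begin{example}
Let $d=3$, let $C$ start at $\pi=1|2|3|4$, and let $U=2|13|4$. The vector $\ba_U=(2,1,2,3)$ has gaps $(-1,1,1)$, so we may take $D$ to be $1|2|3|4<12|3|4<123|4<1234$. Here $T=12|3|4$, $T^*=12|34$, $\pi'=2|1|3|4$, and $\ba_U=-\ba_\pi+2\ba_T+\one$. The two steps give
\[s_C(U)=2s_C(T)+s_D(\pi')+s_{D'}(U)\ge 2s_C(T)+s_D(T^*)+s_{D'}(U).\]
All three terms on the right are nonnegative by \eqref{eq:local}, the last one because $\pi'\le U$.
\end{example}

\begin{remark}
In this example $T^*$ is not on $D$, so the inequality $s_D(\pi')\ge0$ is not in the list (c). These are the inequalities that are computed and then eliminated in \cite[Lemmas 4.24 and 4.27]{CL}. We never have to write them in terms of $\bb$, because \eqref{eq:local} holds on the whole interval $[\pi,\hat1]$.
\end{remark}

\subsection*{Usual nested permutohedra}
Since the proof did not assume that $\Br_d^2$ is the normal fan of a polytope, we can now deduce this. Let $\alpha_1<\cdots<\alpha_{d+1}$ and $\beta_1<\cdots<\beta_d$. For $C=\ch(\pi,\tau)$ put
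\[\xx_C=\sum_{i=1}^{d+1}\alpha_i\ee_{\pi_i}+\sum_{r=1}^d\beta_r\bigl(\ee_{\pi_{\tau_r+1}}-\ee_{\pi_{\tau_r}}\bigr).\]
Assume that for all $(\pi,\tau)$ the gaps of $\xx_C$ along $\pi$ are positive, as happens when the $|\beta_r|$ are small. The convex hull of the $\xx_C$ is then a \emph{usual nested permutohedron}. (We have absorbed the dilation factors $M,N$ of \cite{CL} into $\alpha,\beta$.)

\begin{corollary}[{\cite[Proposition 4.6 and Theorem 4.20]{CL}}]
This polytope has vertices $\xx_C$ and normal fan $\Br_d^2$. It equals $P_\bb$ for
\[b_T=\sum_{i=1}^{d+1}\alpha_i\,m_i(T)+\sum_{r>\rk T}\beta_r,\]
where $m_1(T)\le\cdots\le m_{d+1}(T)$ are the coordinates of $\ba_T$ in increasing order.
\end{corollary}

\begin{proof}
If $T\in C=\ch(\pi,\tau)$, then $\ba_T$ has coordinate $m_i(T)$ at $\pi_i$. Its gap at bar $\tau_r$ is $1$ for $r>\rk T$ and $0$ otherwise. Hence $\ip{\ba_T}{\xx_C}=b_T$, and so $\xx_C=v_C$.

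On $[\pi,\hat1]$ the first sum in $b_T$ is a linear function of $\ba_T$, so the diamond inequalities reduce to $\beta_r\le\beta_{r+1}$. For a chain $C$ through $\pi$, $T$ and $T^*$, inequality \eqref{eq:ex} reduces to $s_C(\pi')\ge0$. Since $b_{\pi'}=b_\pi$, this slack equals $\ip{\ba_\pi-\ba_{\pi'}}{\xx_C}$, which is a gap of $\xx_C$ along $\pi$ and thus positive. By Theorem \ref{thm:main} and \eqref{eq:weak}, each $\xx_C$ is a vertex of $P_\bb$ whose normal cone contains $\sigma(C)$.

These vertices are distinct. Indeed, the order of the coordinates of $\xx_C$ determines $\pi$, and then the linear independence of the vectors $\ee_{\pi_{j+1}}-\ee_{\pi_j}$ determines $\tau$. Normal cones at distinct vertices have disjoint interiors, and the $\sigma(C)$ cover $\RR^{d+1}$. So there are no other vertices, and the normal cone at $\xx_C$ is $\sigma(C)$.
\end{proof}

In particular, Theorem \ref{thm:main} describes the deformation cone of every usual nested permutohedron.

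\section{Barycentric subdivisions}\label{sec:bary}

Consider a simplicial fan with chosen ray generators, and call the sum of the generators of a cone its \emph{barycenter}. The cones of the \emph{barycentric subdivision} are spanned by the barycenters of chains of nonzero cones (see \cite[Section III.2]{Ewa}). We apply this modulo $\RR\one$.

\begin{corollary}[{\cite[Theorem 5.9]{CL}}]
The fan $\Br_d^2$ is the barycentric subdivision of $\Br_d$, which is in turn the barycentric subdivision of the normal fan of $\conv(\ee_1,\dots,\ee_{d+1})$.
\end{corollary}

\begin{proof}
By \eqref{eq:gaps}, the faces of $\sigma(\pi)$ are spanned by the subsets of $\{\uu_1,\dots,\uu_d\}$. By \eqref{eq:bar}, the subset indexed by the bars that survive in $T\ge\pi$ has sum $\ba_T-\one$. So the first claim follows from Lemma \ref{lem:sort}. The normal cone of the simplex at the face $\conv(\ee_i:i\in S)$ is spanned by the $-\ee_j$ with $j\notin S$, whose sum is $\ee_S-\one$. So the second claim follows from \eqref{eq:gaps}.
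\end{proof}

The proof of Theorem \ref{thm:main} still works when the permutohedron is replaced by any simple $d$-polytope $Q$ in $V=\{\xx:\ip{\one}{\xx}=0\}$. Choose outer facet normals $\nn_1,\dots,\nn_m\in V$. Let $I$ consist of the sets $F\subseteq[m]$ that index facets with a common point, including $\emptyset$. Put $\ba_F=\one+\sum_{j\in F}\nn_j$, so that $\emptyset$ plays the role of $\hat1$. If $F$ is the set of facets through a vertex, then $\one$ and the $\nn_j$ with $j\in F$ form a basis, and the expansion \eqref{eq:abel} holds with these $\nn_j$ in place of the $\uu_j$. Hence the maximal chains of $I$ put the barycentric subdivision $\Sigma$ of the normal fan of $Q$ into Setup \ref{setup}.

Consider an edge of $Q$ whose endpoints $q$ and $q'$ have facet sets $F=G\cup\{i\}$ and $F'=G\cup\{i'\}$. Since $\ip{\nn_i}{q'-q}<0<\ip{\nn_{i'}}{q'-q}$, there is a relation $\kappa\nn_i+\nn_{i'}=\sum_{j\in G}c_j\nn_j$ with $\kappa>0$. Sorting the $c_j$ and summing by parts as in \eqref{eq:abel} turns it into
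\[\kappa\ba_F+\ba_{F'}=\sum_H\mu_H\ba_H,\]
where $H$ runs over a chain from $\emptyset$ to $G$, and $\mu_H\ge0$ for $H\ne\emptyset,G$. To the edge we attach the inequality
\begin{equation}\label{eq:edge}
\sum_H\mu_Hb_H\le\kappa b_F+b_{F'}.
\end{equation}

\begin{theorem}\label{thm:gen}
A vector $\bb\in\RR^I$ lies in $\Def(\Sigma)$ if and only if it is submodular on $2^F$ for every $F\in I$ and satisfies \eqref{eq:edge} for every edge of $Q$.
\end{theorem}

\begin{proof}
All the inequalities are balanced and their left sides are supported on chains, so they are necessary as before. Now assume that they hold. By Lemma \ref{lem:greedy}, we have $s_C\ge0$ on $2^F$ whenever $F$ is the largest set in $C$.

For an edge as above, let $D$ be a maximal chain through $G$ and $F$, and obtain $D'$ by replacing $F$ with $F'$. Applying \eqref{eq:edge} to $s_D$ gives $s_D(F')\ge0$. The vector $v_{D'}-v_D$ is orthogonal to $\one$ and to all $\nn_j$ with $j\in G$, so it equals $t(q'-q)$ for some $t$. Pairing with $\ba_{F'}$ gives $t\ip{\nn_{i'}}{q'-q}=s_D(F')$, so $t\ge0$. The same holds with the two endpoints interchanged.

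Suppose $s_C(U)<0$. For this $U$, choose such a $C$ so that the vertex $q$ given by its largest set $F$ maximizes $\ip{\ba_U}{q}$. Write $\ba_U=\one+\sum_{j\in F}g_j\nn_j$. If all $g_j\ge0$, then $q$ maximizes $\sum_{j\in U}\nn_j$ on $Q$. This forces $U\subseteq F$ and hence $s_C(U)\ge0$. So the smallest coefficient $g_i$ is negative. Let $D$ remove the elements of $F$ in weakly increasing order of $g_j$, beginning with $i$, and form $D'$ and $q'$ from the edge $G=F\setminus\{i\}$. As in \eqref{eq:step1}, we have $s_D(U)\le s_C(U)$. Moreover $\ip{\ba_U}{q'-q}=g_i\ip{\nn_i}{q'-q}>0$. Therefore $s_{D'}(U)\le s_D(U)<0$, and $D'$ contradicts the choice of $C$.
\end{proof}

Polytopal bases for these deformation cones are constructed in \cite{BC}.

\section{Questions}\label{sec:q}

The argument relies on the Boolean algebra attached to each vertex of $Q$. This suggests two questions.
\begin{enumerate}
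\item If $Q$ is not simple, the faces through a vertex need not form a Boolean algebra. What should replace submodularity in Theorem \ref{thm:gen}?
\item Subdividing only along a building set, as in \cite{BC}, gives a fan between the normal fan of $Q$ and $\Sigma$. Is there a sorting proof of a small inequality description of its deformation cone? When $Q$ is a simplex, the facets of this cone are known \cite{PPP}.
\end{enumerate}

\end{document}
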